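\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\renewcommand{\d}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the symmetric Stein--Tomas inequality]
{A short proof of the Stein--Tomas inequality\\ for block-radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B10}
\keywords{Stein--Tomas inequality, block-radial functions, dispersive estimate.}

\begin{abstract}
We give a short proof of the Stein--Tomas inequality of Mandel and Oliveira e Silva
for $O(d-k)\times O(k)$-symmetric functions, in the full range of exponents and
including the endpoint. The two factors of the group are used one at a time, and the
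main tools are the leading Bessel asymptotics, the Riesz--Thorin theorem and Young's
convolution inequality. The argument applies unchanged to any number of blocks.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier restriction problem for the unit sphere $\sph{d-1}\subset\R^d$, equipped
with its surface measure $\sigma$, asks when the Fourier transform maps $L^p(\R^d)$
boundedly into $L^q(\sph{d-1})$. For $q=2$ the answer is due to Stein and Tomas
\cite{St93,To75}: the inequality
\begin{equation}\label{eq:ST}
\left(\int_{\sph{d-1}}|\widehat f(\omega)|^2\d\sigma(\omega)\right)^{\frac12}
\leq C\|f\|_{L^p(\R^d)}
\end{equation}
holds for all $f$ exactly when $1\leq p\leq\frac{2(d+1)}{d+3}$. Larger exponents are
ruled out by Knapp's example, in which $\widehat f$ concentrates near one small cap.
Invariance under enough rotations excludes this example, and Mandel and Oliveira e
Silva \cite{MO23} showed that the range then grows. This note gives a short proof of
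their theorem.

\subsection{Setting}
Write points of $\R^d=\R^{d-k}\times\R^k$ as $(y,z)$, with dual variables
$(\eta,\zeta)$. We call $f$ \emph{radial in $z$} if $f(y,z)$ depends only on $y$ and
$|z|$. We call it \emph{$G_k$-symmetric}, where $G_k:=O(d-k)\times O(k)$, if it depends
only on $|y|$ and $|z|$. Averaging $C_c^\infty$ approximations over the relevant group
shows that symmetric Schwartz functions are dense among symmetric $L^p$ functions when
$p<\infty$. We therefore prove our estimates for Schwartz functions; as usual, they
extend to $L^p$ by continuity.

\subsection{Results}
The statement to be proved is \cite[Theorem 1.1]{MO23}.

\begin{theorem}[Mandel--Oliveira e Silva]\label{thm:main}
Suppose that $d\geq4$ and $2\leq k\leq d-2$, and put $m:=\min\{k,d-k\}$. If
$1\leq p\leq\frac{2(d+m)}{d+m+2}$, then all $G_k$-symmetric $f\in L^p(\R^d)$ satisfy
\eqref{eq:ST}, with $C=C(k,d,p)$.
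\end{theorem}

We deduce it from an estimate that assumes symmetry in one block only.

\begin{theorem}\label{thm:one}
Suppose that $2\leq k\leq d-1$ and $1\leq p\leq\frac{2(d+k)}{d+k+2}$. If
$f\in L^p(\R^d)$ is radial in $z\in\R^k$, then
\begin{equation}\label{eq:one}
\int_{\sph{d-1}}|\widehat f(\eta,\zeta)|^2\,|\zeta|^2\d\sigma(\eta,\zeta)
\leq C(k,d,p)\|f\|_{L^p(\R^d)}^2.
\end{equation}
\end{theorem}

The weight $|\zeta|^2$ vanishes at the points fixed by $O(k)$, where Knapp's example is
still available. Since $|\eta|^2+|\zeta|^2=1$ on the sphere, Theorem \ref{thm:main}
follows by adding two instances of \eqref{eq:one}. Adding more instances answers, for
$q=2$ and blocks of dimension at least two, the question on several blocks raised in
\cite[\S1.3]{MO23}.

\begin{corollary}\label{cor:blocks}
Suppose that $d=k_1+\dots+k_N$ with $N\geq2$ and $m:=\min_j k_j\geq2$. If
$1\leq p\leq\frac{2(d+m)}{d+m+2}$, then \eqref{eq:ST} holds for all $f\in L^p(\R^d)$
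that are invariant under $O(k_1)\times\dots\times O(k_N)$.
\end{corollary}

This range is optimal. Indeed, after reordering the blocks, the class in Corollary
\ref{cor:blocks} contains the $G_m$-symmetric functions, and on those \eqref{eq:ST}
fails for $p>\frac{2(d+m)}{d+m+2}$ by \cite[Theorem 1.3]{MO23}. Apart from this remark,
we use no result of \cite{MO23}.

\subsection{Historical remarks}
Weighted extension estimates under $G_k$-symmetry were introduced by Weth and
Ye\c{s}il \cite{WY20}. The proof of Theorem \ref{thm:main} in \cite{MO23} passes to
polar coordinates in both blocks and expands a product of two Bessel functions. This
gives five terms of three types, the hardest of which is a weighted restriction operator
for the circle with frequency-dependent cutoffs. These terms are estimated with
inequalities of Stein--Weiss, Pitt and Hardy type and with interpolation of analytic
families. The case $(d,k)=(4,2)$ needs a further argument, based on the restriction
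theorem in the plane and on Lorentz spaces.

Mandel later found optimal weighted estimates for the circle \cite{Ma25} and the
$L^p$--$L^q$ bounds for the $G_k$-symmetric restriction-extension operator \cite{Ma26}.
Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS26} have recently solved the
$G_k$-symmetric restriction problem for all $q$. Both \cite{Ma26} and \cite{KLOS26} take
Theorem \ref{thm:main} as an input, and we know of no earlier proof besides the original
one.

Here the block $y$ stays in Cartesian coordinates. Only one Bessel function appears, so
there is one main term and one remainder. No cutoffs or case distinctions are needed, and
neither is the Hardy--Littlewood--Sobolev inequality or any previous restriction theorem.

The individual steps have precedents. Squaring the operator and interpolating between an
energy bound and a dispersive bound is the standard route to Strichartz estimates
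\cite{GV92,KT98}. The closest argument that we know is that of Guo and Wang \cite{GW14}
for radial dispersive equations. They apply this method with the radius as the evolution
variable and reach a doubly weighted fractional integral; our Lemma \ref{lem:weighted}
does the same with $n$ transverse variables in place of one. Bulut and Dodson
\cite[Lemma 3.1]{BD18} expand a Bessel function in a single block to lower the dimension
in a Strichartz estimate for the wave equation. The bound for the fractional integral is
a case of the Stein--Weiss inequality \cite{SW58}, and we prove it by the familiar passage
to logarithmic coordinates; compare \cite{Be08}. That device, and the Bessel expansion
without a cutoff, also appear in \cite{KLOS26}. What we add is the reduction to
\eqref{eq:one}, which lets these tools reach the endpoint of Theorem \ref{thm:main}.

\subsection{Structure of the paper}
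Textbook formulas are collected in \S\ref{sec:prelim}. A weighted estimate on a
lower-dimensional sphere is proved in \S\ref{sec:weighted}, and the three results above
are derived from it in \S\ref{sec:proof}.

\subsection{Notation}
In every dimension, $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\d x$ and $\sigma$ is
surface measure; on $\sph0=\{\pm1\}$ it is counting measure. The exponent conjugate to $p$
is $p'$. Constants implicit in $\lesssim$ and $\simeq$ depend only on dimensions,
exponents and orders of Bessel functions. For $n\geq1$ we let $B$ be the open unit ball of
$\R^n$, and for $\eta\in B$ we always abbreviate
\[
s:=\sqrt{1-|\eta|^2}\in(0,1].
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Bessel functions}
The following facts can be found in \cite[Appendix B]{Gr14}. For $\nu\geq0$, put
$j_\nu(r):=r^{-\nu}J_\nu(r)$. Then
\begin{equation}\label{eq:j}
j_\nu'(r)=-r\,j_{\nu+1}(r),\qquad |j_\nu(r)|\lesssim(1+r)^{-\nu-\frac12},
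\end{equation}
and for $\ell\geq2$ and $x\in\R^\ell$,
\begin{equation}\label{eq:sigma}
\int_{\sph{\ell-1}}e^{\pm ix\cdot\omega}\d\sigma(\omega)
=(2\pi)^{\frac\ell2}j_{\frac{\ell-2}2}(|x|).
\end{equation}
Moreover, there is a constant $A=A(\nu)\in\mathbb C$ such that, for all $r>0$,
\begin{equation}\label{eq:bessel}
J_\nu(r)=r^{-\frac12}\big(Ae^{ir}+\overline Ae^{-ir}\big)+R(r),\qquad
|R(r)|\lesssim\min\{r^{-\frac12},r^{-1}\}.
\end{equation}
For $r\geq1$ this is a weakening of the usual asymptotic formula, whose error is
$O(r^{-3/2})$. For $r\leq1$ it holds because $J_\nu$ is bounded.

\subsection{Slice integration}
For $n,\ell\geq1$ and continuous $F$ on $\sph{n+\ell-1}\subset\R^n\times\R^\ell$,
\begin{equation}\label{eq:slice}
\int_{\sph{n+\ell-1}}F\d\sigma
=\int_B\int_{\sph{\ell-1}}F(\eta,s\omega)\d\sigma(\omega)\,s^{\ell-2}\d\eta;
\end{equation}
see \cite[Theorem A.4]{ABR01}, where the measures are normalized. The case $\ell=1$
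describes the two hemispheres of $\sph n$ as graphs over $B$.

\section{A weighted restriction estimate}\label{sec:weighted}

No symmetry is assumed in this section. Points of $\R^n\times\R$ are written $(y,t)$,
with dual variables $(\eta,\tau)$.

\begin{lemma}\label{lem:weighted}
Let $n\geq1$, $1<p<2$ and $\gamma:=\frac1p-\frac12$. Suppose that $a>0$ satisfies
$2a+n\gamma=\frac2{p'}$. If $g\in L^1(\R^{n+1})$ vanishes for $t\leq0$, then
\begin{equation}\label{eq:weighted}
\int_{\sph n}|\widehat g(\eta,\tau)|^2\,\tau^2\d\sigma(\eta,\tau)
\lesssim\|t^ag\|_{L^p(\R^n\times(0,\infty))}^2.
\end{equation}
\end{lemma}

\begin{proof}
Consider the bounded kernel
\[
K_t(y):=\int_{\sph n}e^{i(y\cdot\eta+t\tau)}\tau^2\d\sigma(\eta,\tau)
=\int_Be^{iy\cdot\eta}\,2s\cos(ts)\d\eta,
\]
where the second expression comes from \eqref{eq:slice} with $\ell=1$. By Plancherel's
theorem, convolution with $K_t$ is bounded on $L^2(\R^n)$, uniformly in $t$. On the other
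hand, apply $-\partial_t^2$ to \eqref{eq:sigma} with $\ell=n+1$ and $x=(y,t)$. By
\eqref{eq:j},
\[
|K_t(y)|=(2\pi)^{\frac{n+1}2}
\big|j_{\frac{n+1}2}(|x|)-t^2j_{\frac{n+3}2}(|x|)\big|
\lesssim(1+|x|)^{-\frac n2}\leq|t|^{-\frac n2},
\]
so the same convolution maps $L^1(\R^n)$ to $L^\infty(\R^n)$ with norm $O(|t|^{-n/2})$.
The Riesz--Thorin theorem, with weight $2\gamma$ on the latter bound, gives
\begin{equation}\label{eq:disp}
\|K_t\ast h\|_{L^{p'}(\R^n)}\lesssim|t|^{-n\gamma}\|h\|_{L^p(\R^n)}.
\end{equation}

Let $Q$ be the left-hand side of \eqref{eq:weighted}, and put $g_t:=g(\cdot,t)$. Expanding
the square and using H\"older's inequality and \eqref{eq:disp}, we get
\[
Q=\int_0^\infty\!\!\int_0^\infty\langle K_{t-r}\ast g_r,g_t\rangle\d r\d t
\lesssim\int_0^\infty\!\!\int_0^\infty
\frac{\|g_t\|_{L^p}\|g_r\|_{L^p}}{|t-r|^{n\gamma}}\d r\d t.
\]
Substitute $t=e^u$ and $r=e^v$, and set $H(u):=e^{(a+\frac1p)u}\|g_{e^u}\|_{L^p}$. Then
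$\|H\|_{L^p(\R)}=\|t^ag\|_{L^p}$. Since $\frac1{p'}-a=\frac{n\gamma}2$, we also have
$\|g_t\|_{L^p}\d t=H(u)e^{n\gamma u/2}\d u$. Hence
\[
Q\lesssim\int_\R\int_\R H(u)H(v)\,w(u-v)\d u\d v,\qquad
w(u):=\left|2\sinh\tfrac u2\right|^{-n\gamma}.
\]
By Young's inequality, the last integral is at most
$\|w\|_{L^{p'/2}(\R)}\|H\|_{L^p(\R)}^2$. The norm of $w$ is finite, because $w$ decays
exponentially at infinity and $\frac{n\gamma p'}2=1-ap'<1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:one}}\label{sec:proof}

We begin with Theorem \ref{thm:one} at the endpoint $p=\frac{2(d+k)}{d+k+2}$. With
$n:=d-k\geq1$, this means that
\begin{equation}\label{eq:gamma}
\gamma:=\frac1p-\frac12=\frac12-\frac1{p'}=\frac1{n+2k}.
\end{equation}
Let $f$ be a Schwartz function that is radial in $z$, and write $f_t(y):=f(y,z)$ for
$|z|=t$. Then
\begin{equation}\label{eq:norm}
\|f\|_{L^p(\R^d)}^p\simeq\int_0^\infty\|f_t\|_{L^p(\R^n)}^p\,t^{k-1}\d t.
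\end{equation}
Define $g(y,t):=t^{\frac{k-1}2}f_t(y)$ for $t>0$, and $g(y,t):=0$ for $t\leq0$. Let
$\eta\in B$ and $|\zeta|=s$. Polar coordinates in $z$ and \eqref{eq:sigma}, followed by
\eqref{eq:bessel} with $\nu=\frac{k-2}2$, give
\begin{align*}
(2\pi)^{-\frac k2}s^{\frac k2}\widehat f(\eta,\zeta)
&=\int_0^\infty\widehat{f_t}(\eta)\,sJ_{\frac{k-2}2}(ts)\,t^{\frac k2}\d t\\
&=s^{\frac12}\big(A\,\widehat g(\eta,-s)+\overline A\,\widehat g(\eta,s)\big)+E(\eta),
\end{align*}
where
\[
E(\eta):=\int_0^\infty\widehat{f_t}(\eta)\,sR(ts)\,t^{\frac k2}\d t.
\]
Take the squared modulus and integrate over $B$. Using \eqref{eq:slice} with $\ell=k$ on
the left and with $\ell=1$ on the right, we obtain
\begin{equation}\label{eq:split}
\int_{\sph{d-1}}|\widehat f|^2|\zeta|^2\d\sigma
\lesssim\int_{\sph n}|\widehat g|^2\tau^2\d\sigma+\|E\|_{L^2(B)}^2.
\end{equation}

\subsection{Estimating $\widehat g$}
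Put $a:=(k-1)\gamma$, which is positive since $k\geq2$. By \eqref{eq:gamma},
$2a+n\gamma=1-2\gamma=\frac2{p'}$, so Lemma \ref{lem:weighted} applies. As
$t^ag(y,t)=t^{\frac{k-1}p}f_t(y)$ for $t>0$, the lemma and \eqref{eq:norm} give
\begin{equation}\label{eq:mainterm}
\int_{\sph n}|\widehat g|^2\tau^2\d\sigma\lesssim\|f\|_{L^p(\R^d)}^2.
\end{equation}

\subsection{Estimating $E$}
Since $s\leq1$, \eqref{eq:bessel} implies $s|R(ts)|\lesssim\min\{t^{-1/2},t^{-1}\}$,
uniformly in $\eta\in B$. The H\"older and Hausdorff--Young inequalities give
$\|\widehat{f_t}\|_{L^2(B)}\lesssim\|\widehat{f_t}\|_{L^{p'}(\R^n)}
\lesssim\|f_t\|_{L^p(\R^n)}$. By Minkowski's inequality, it follows that
\[
\|E\|_{L^2(B)}\lesssim\int_0^\infty\|f_t\|_{L^p(\R^n)}
\min\{t^{-\frac{k-1}2},t^{-\frac k2}\}\,t^{k-1}\d t.
\]
The minimum belongs to $L^{p'}((0,\infty),t^{k-1}\d t)$, because
$\frac k{p'}=\frac k2-\frac k{n+2k}$ lies strictly between $\frac{k-1}2$ and $\frac k2$.
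H\"older's inequality and \eqref{eq:norm} therefore yield
\begin{equation}\label{eq:error}
\|E\|_{L^2(B)}\lesssim\|f\|_{L^p(\R^d)}.
\end{equation}

\subsection{Conclusion of the proof}
Together, \eqref{eq:split}, \eqref{eq:mainterm} and \eqref{eq:error} prove \eqref{eq:one}
at the endpoint $p$. For $1\leq\tilde p<p$, fix a radial Schwartz function $\phi$ with
$\widehat\phi=1$ on $\sph{d-1}$. The function $\phi\ast f$ is radial in $z$, its Fourier
transform equals $\widehat f$ on the sphere, and
$\|\phi\ast f\|_{L^p}\lesssim\|f\|_{L^{\tilde p}}$ by Young's inequality. The endpoint
estimate for $\phi\ast f$ thus gives \eqref{eq:one} for $f$ with exponent $\tilde p$. This
proves Theorem \ref{thm:one}.

\medskip

Now let $f$ and $p$ be as in Corollary \ref{cor:blocks}, and write
$\omega=(\omega_1,\dots,\omega_N)$ with $\omega_j\in\R^{k_j}$. For each $j$, the function
$f$ is radial in the $j$-th block, $2\leq k_j\leq d-2$, and
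$p\leq\frac{2(d+m)}{d+m+2}\leq\frac{2(d+k_j)}{d+k_j+2}$. So Theorem \ref{thm:one} applies
to every block, and
\[
\int_{\sph{d-1}}|\widehat f(\omega)|^2\d\sigma(\omega)
=\sum_{j=1}^N\int_{\sph{d-1}}|\widehat f(\omega)|^2|\omega_j|^2\d\sigma(\omega)
\lesssim\|f\|_{L^p(\R^d)}^2.
\]
This proves Corollary \ref{cor:blocks}. Theorem \ref{thm:main} is the case $N=2$ with
$(k_1,k_2)=(d-k,k)$. \qed

\end{document}
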